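\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{\bf A Single-Layer Proof of the Airy Limit\\ for the PNG Droplet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Pr\"ahofer and Spohn
that the rescaled PNG droplet converges to the Airy process in the sense of
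finite dimensional distributions. To each bound on the height we attach a
projection on $\ell^2(\IZ)$. The probability that several bounds hold at once
is the determinant of the product of their projections. To prove this we move
the rightmost bounds along a light ray and observe that both quantities solve
the same linear equation, whose generator is bounded. The scaling limit then
follows from one Gaussian estimate. The proof uses neither the
Robinson--Schensted correspondence nor non-intersecting paths, fermions, or
hitting times of random walks.
\end{abstract}

\section{The droplet and its scaling limit}\label{sec.a}

In the polynuclear growth (PNG) model a crystal grows through islands of unit
height, which appear at random, widen at constant speed, and merge on contact.
In one dimension the surface is an integer valued, upper semi-continuous height
function $h(x,t)$, $x\in\IR$, with $h(x,0)=0$. For the droplet the nucleation
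events form a Poisson process of intensity $2$ in the cone $|x|\le t$. An event
at $(x',t')$ raises the height at $x'$ by one. The two steps so created travel
to the left and to the right with speed one, and steps of opposite sign cancel
when they meet.

Baik, Deift, and Johansson \cite{BDJ} proved that $t^{-1/3}(h(0,t)-2t)$ has the
GUE Tracy--Widom distribution \cite{TW} as its limit. Pr\"ahofer and Spohn
\cite{PS} extended this result to the whole profile
\begin{equation}\label{a.scale}
h_t(y)=t^{-1/3}\big(h(yt^{2/3},t)-2t\big),\qquad y\in\IR,
\end{equation}
and thereby discovered the stationary Airy process $A(y)$. To describe it, fix
$y_1<\dots<y_m$ and define the extended Airy kernel on
$\{1,\dots,m\}\times\IR$ by
\begin{equation}\label{a.kernel}
K(k,u;l,v)=\int_\IR d\lambda\,\sigma_{kl}(\lambda)\,e^{\lambda(y_l-y_k)}
\Ai(u+\lambda)\Ai(v+\lambda),\qquad
\sigma_{kl}(\lambda)=\one_{\lambda\ge0}-\one_{k<l}.
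\end{equation}
The joint distributions of the Airy process are
\begin{multline}\label{a.airy}
\IP\big(A(y_k)\le s_k,\ k=1,\dots,m\big)\\
=\sum_{n\ge0}\frac{(-1)^n}{n!}\sum_{k_1,\dots,k_n=1}^m
\int_{s_{k_1}}^\infty\!du_1\cdots\int_{s_{k_n}}^\infty\!du_n\,
\det\big(K(k_\mu,u_\mu;k_\nu,u_\nu)\big)_{1\le\mu,\nu\le n}.
\end{multline}
This is the usual definition, and it agrees with the one in \cite{PS}. There
$A(y)$ is the top point of a point process whose correlation functions are the
determinants in (\ref{a.airy}), written with the transposed kernel. Formula
(\ref{a.airy}) is inclusion--exclusion for the event that no point lies above
the levels $s_k$. The absolute convergence needed for this comes out of Section
\ref{sec.d}.

\begin{theorem}[Pr\"ahofer and Spohn]\label{main}
For all $m\ge1$, $y_1<\dots<y_m$, and $s_1,\dots,s_m\in\IR$,
\begin{equation}
\lim_{t\to\infty}\IP\big(h_t(y_k)+y_k^2\le s_k,\ k=1,\dots,m\big)
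=\IP\big(A(y_k)\le s_k,\ k=1,\dots,m\big).
\end{equation}
Thus $h_t(y)\to A(y)-y^2$ in the sense of finite dimensional distributions.
\end{theorem}

The main work lies in obtaining a Fredholm determinant at finite $t$, and we
know of two routes to it. The first is that of \cite{PS}, developed further in
\cite{Joh,OR,BR,BO}. By a version of the Robinson--Schensted correspondence one
realizes $h$ as the top line in an ensemble of non-intersecting lines, or as the
first row of a random partition. One then shows that the ensemble is
determinantal, through free fermions or the Eynard--Mehta theorem, and computes
its kernel. The second route is due to Matetski, Quastel, and Remenik
\cite{MQR}, following the treatment of TASEP by Nica, Quastel, and Remenik
\cite{NQR}; see \cite{CZ} for the half-space. They write down a determinant for
general initial data and verify the Kolmogorov backward equation. Their kernel
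is built from hitting probabilities of a random walk. The PNG generator has a
transport part, and the indicator functions of interest are outside its domain,
so the equation has to be understood in a weak sense.

Our proof is closest to \cite{NQR,MQR}, and we take from these papers the
observation that a jump of rank one acts linearly on a determinant. The
simplification comes from two choices. We keep the initial condition fixed and
move the \emph{bounds} on the height, along a light ray. This removes the
transport part and leaves a jump generator with bounded rates. We also write the
determinant as that of a \emph{product of projections}, one for each bound. A
nucleation then inserts one more factor, and the evolution equation reduces to
the product rule.

The individual ingredients have precedents. The motion of the bounds is a time
reversed Hammersley process \cite{AD,CG}. For a single bound, Bousquet-M\'elou
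\cite{BM} derived Gessel's Toeplitz determinant from a related recursion on
permutations. Products of projections appear for the Airy process in
\cite[Section 5]{PS} and in general in Borodin, Corwin, and Remenik \cite{BCR}.
The finite time formula itself is known, in the form of the extended Bessel
kernel \cite{PS,BO}. What we believe to be new is its derivation in Section
\ref{sec.b}.

We work with the familiar description of $h$ by longest chains. If there is no
nucleation in the time interval $(s,t]$, then
$h(x,t)=\max_{|x'-x|\le t-s}h(x',s)$. By induction over the nucleation events,
$h(x,t)$ is therefore the largest number of events on a path of speed at most
one which ends at $(x,t)$. In the coordinates $a=t+x$, $b=t-x$ the events form a
Poisson process of intensity \emph{one} on $[0,\infty)^2$, and the paths are
those along which $a$ and $b$ are nondecreasing. Let $L(a,b)$ be the largest
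number of Poisson points in $[0,a]\times[0,b]$ which form a chain for the
coordinatewise order. Then
\begin{equation}\label{a.lpp}
h(x,t)=L(t+x,t-x),\qquad |x|\le t.
\end{equation}

Section \ref{sec.b} proves the product formula, Section \ref{sec.c} expands it
into a Fredholm series, and Section \ref{sec.d} takes the limit. From the
literature we use only the integral representation of $\Ai$, Hadamard's
inequality, and the textbook properties (D1)--(D4) of Fredholm determinants
stated in the Appendix.

\section{Staircases and products of projections}\label{sec.b}

Let $\ket n$, $n\in\IZ$, be the standard basis of $\ell^2(\IZ)$, let
$S\ket n=\ket{n+1}$, and let $P_r=\sum_{n\le r}\ket n\bra n$. We put $P=P_0$ and
$\cH=P\ell^2(\IZ)$. A \emph{bound} is a triple $(a,b,r)$ with $a,b\ge0$ and
$r\in\IZ$. It stands for the event $\{L(a,b)\le r\}$, and we attach to it the
(non-orthogonal) projection
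\begin{equation}
Q(a,b,r)=U(a,b)\,P_r\,U(a,b)^{-1},\qquad U(a,b)=e^{aS^{-1}-bS}.
\end{equation}

We need three identities. Since $[S^{-1},P_r]=-\ket r\bra{r+1}$ and
$[S,P_r]=\ket{r+1}\bra r$, we have, with $U=U(a,b)$,
\begin{equation}\label{b.der}
\partial_aQ(a,b,r)=-U\ket r\bra{r+1}U^{-1},\qquad
\partial_bQ(a,b,r)=-U\ket{r+1}\bra rU^{-1}.
\end{equation}
Next, $U(a,b)^{-1}U(a,b')=e^{(b-b')S}$. Because $S$ raises the index,
$P_re^{cS}P_{r'}=P_re^{cS}$ for $r\le r'$ and all $c\in\IR$. Hence
\begin{equation}\label{b.abs}
Q(a,b,r)\,Q(a,b',r')=Q(a,b,r)\qquad\text{for }r\le r'.
\end{equation}
Finally, insert $Q(a,\xi,r-1)=Q(a,\xi,r)-U(a,\xi)\ket r\bra rU(a,\xi)^{-1}$ and
use (\ref{b.abs}) and $P_re^{cS}\ket r=\ket r$ to get
\begin{equation}\label{b.one}
Q(a,b,r)\,Q(a,\xi,r-1)=Q(a,b,r)-U(a,b)\ket r\bra rU(a,\xi)^{-1}.
\end{equation}

A \emph{staircase} is a list $\cC=\big((a_k,b_k,r_k)\big)_{k=1}^m$ of bounds
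with $a_1\le\dots\le a_m$ and $b_1\ge\dots\ge b_m$. With $Q_k=Q(a_k,b_k,r_k)$ we
set
\begin{equation}
F(\cC)=\IP\big(L(a_k,b_k)\le r_k,\ k=1,\dots,m\big),\qquad
D(\cC)=\det\big(PQ_1\cdots Q_mP\big)_{\cH}.
\end{equation}
The derivatives (\ref{b.der}) have rank one and are continuous in trace norm,
and $Q(0,0,r)-P$ has finite rank. So $Q(a,b,r)-P$ is of trace class, and it is
continuously differentiable in $(a,b)$ in trace norm. Consequently $D(\cC)$ is
well defined, and by (D1) it is continuously differentiable in the $a_k$ and
$b_k$.

\begin{theorem}\label{product}
$F(\cC)=D(\cC)$ for every staircase $\cC$.
\end{theorem}

We first dispose of the degenerate cases.

\begin{lemma}\label{trivial}
{\rm(i)} If $a_k=a_{k+1}$ and $r_k\le r_{k+1}$, then deleting the bound with
index $k+1$ changes neither $F$ nor $D$.
{\rm(ii)} If $r_m<0$, then $F=D=0$.
{\rm(iii)} If all $a_k=0$, then $F=D$.
\end{lemma}
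{\it Proof}: (i) follows from the monotonicity of $L$ and from (\ref{b.abs}).

(ii) Clearly $F=0$. The vector $\psi=e^{a_mS^{-1}}\ket0$ is nonzero and lies in
$\cH$. Since $U(a_m,b_m)^{-1}\psi=e^{b_mS}\ket0$ is supported on $n\ge0$, we
have $Q_m\psi=0$. Thus $D=0$ by (D1).

(iii) By (i) and (ii) we may assume that all $r_k\ge0$, so that $F=1$. Since
$P=Q(0,0,0)$, (\ref{b.abs}) gives $PQ_k=P$ for every $k$, and $D=1$.
$\Box$\medskip

Now we let the rightmost bounds move. Fix a staircase $\cC_0$ whose last bound
is located at $(a_0,b_0)$. It may be empty, in which case we put $a_0=0$,
$b_0=\infty$. A \emph{column} is a nonempty list
$\tau=\big((b_k,r_k)\big)_{k=1}^p$ with $b_0\ge b_1\ge\dots\ge b_p\ge0$. We call
it \emph{reduced} if $r_1>\dots>r_p\ge0$. For $a\ge a_0$ we write $F(a,\tau)$
and $D(a,\tau)$ for the values of $F$ and $D$ on the staircase consisting of
$\cC_0$ followed by $(a,b_1,r_1),\dots,(a,b_p,r_p)$. Put $b_{p+1}=0$. For
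$b_{k+1}<\xi<b_k$, let $\tau^\xi$ be the column obtained by inserting
$(\xi,r_k-1)$ after the $k$-th entry of $\tau$.

\begin{proposition}\label{sweep}
Let $\tau$ be reduced. Then both $f=F$ and $f=D$ satisfy
\begin{equation}\label{b.eq}
f(a,\tau)=f(a_0,\tau)+\int_{a_0}^ada'\int_0^{b_1}d\xi\,
\big(f(a',\tau^\xi)-f(a',\tau)\big),\qquad a\ge a_0.
\end{equation}
\end{proposition}
{\it Proof}: \emph{The probability.} We condition on the Poisson points in the
strip $(a,a+\eta]\times[0,b_1]$. They are independent of the points to the left
of the strip and have no influence on the bounds in $\cC_0$. If the strip is
empty, then $L(a+\eta,b)=L(a,b)$ for all $b\le b_1$. If it contains a single
point, with second coordinate $\xi\in(b_{k+1},b_k)$, then
\[
L(a+\eta,b)=
\begin{cases}
L(a,b),&b<\xi,\\
\max\{L(a,b),\,L(a,\xi)+1\},&\xi\le b\le b_1.
\end{cases}
\]
Since $\min(r_1,\dots,r_k)=r_k$, in this case the bounds $\tau$ hold at $a+\eta$
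exactly when the bounds $\tau^\xi$ hold at $a$. Two or more points occur with
probability $O(\eta^2)$. Therefore
\[
F(a+\eta,\tau)=F(a,\tau)
+\eta\int_0^{b_1}d\xi\,\big(F(a,\tau^\xi)-F(a,\tau)\big)+O(\eta^2),
\]
uniformly in $a$. So $F(\cdot,\tau)$ is Lipschitz continuous, and integrating
its right derivative gives (\ref{b.eq}).

\emph{The determinant.} Let $M(a,\tau)$ be the operator on $\cH$ whose
determinant is $D(a,\tau)$. With $Q_k=Q(a,b_k,r_k)$ we factorize it as
$M(a,\tau)=X_kQ_kY_k$, where $Y_k=Q_{k+1}\cdots Q_pP$ and $X_k$ collects the
factors to the left of $Q_k$. For $b_{k+1}<\xi<b_k$, (\ref{b.one}) gives
\begin{equation}\label{b.jump}
M(a,\tau^\xi)-M(a,\tau)=-X_kU(a,b_k)\ket{r_k}\bra{r_k}U(a,\xi)^{-1}Y_k.
\end{equation}
This is a total derivative in $\xi$, because
\[
\bra{r_k}U(a,\xi)^{-1}=\partial_\xi\,\bra{r_k+1}U(a,\xi)^{-1}.
\]
The lower endpoint $\xi=b_{k+1}$ contributes nothing to its integral. Indeed,
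for $k<p$ the range of $U(a,b_{k+1})^{-1}Y_k$ lies in that of $P_{r_{k+1}}$, and
for $k=p$ the range of $U(a,0)^{-1}Y_p=e^{-aS^{-1}}P$ lies in that of $P_0$.
Since $\tau$ is reduced, $\bra{r_k+1}$ vanishes on this range in both cases. By
(\ref{b.der}) the upper endpoint contributes $X_k(\partial_aQ_k)Y_k$. Summing
over $k$ and using the product rule, we obtain
\begin{equation}\label{b.lin}
\int_0^{b_1}d\xi\,\big(M(a,\tau^\xi)-M(a,\tau)\big)=\partial_aM(a,\tau).
\end{equation}
We apply to (\ref{b.lin}) the derivative of $\det$ at $M(a,\tau)$, which is a
continuous linear functional on the trace class. On the right we get
$\partial_aD(a,\tau)$. On the left the integrand has rank at most one by
(\ref{b.jump}), so by (D4) it turns into $D(a,\tau^\xi)-D(a,\tau)$. Integration
over $a$ yields (\ref{b.eq}). $\Box$\medskip

\noindent{\it Proof of Theorem \ref{product}}: We use induction on the number of
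distinct positive values among the $a_k$. If there is none, Lemma
\ref{trivial}(iii) applies. Otherwise let $a_*$ be the largest one, and let
$\cC_0$ consist of the bounds with $a_k<a_*$. The remaining bounds form a column
located at $a_*$. Let $\beta$ be its largest $b_k$ and $N$ its largest $r_k$.
The set $\cT$ of all columns with $b_k\le\beta$ and $r_k\le N$ for every $k$ is
stable under $\tau\mapsto\tau^\xi$. We show that $E=F-D$ vanishes on
$[a_0,a_*]\times\cT$.

By Lemma \ref{trivial}(i),(ii), for each $\tau\in\cT$ either $E(\cdot,\tau)=0$
or $E(\cdot,\tau)=E(\cdot,\tau')$ for a reduced $\tau'\in\cT$. So it suffices to
estimate $E$ on reduced columns. These have at most $N+1$ entries, and hence
$|E|\le C$ on $[a_0,a_*]\times\cT$ by the continuity of $D$. By the induction
hypothesis $E(a_0,\cdot)=0$. Iterating (\ref{b.eq}) now gives
\[
|E(a,\tau)|\le C\,\frac{\big(2\beta(a-a_0)\big)^n}{n!}\qquad\text{for all }n,
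\]
and thus $E=0$. $\Box$

\section{The extended Bessel kernel}\label{sec.c}

To compare $D(\cC)$ with (\ref{a.airy}) we multiply out the product. This is a
special case of the passage between the two kinds of kernels studied in
\cite{BCR}. For a staircase $\cC$ let $U_k=U(a_k,b_k)$, and define on
$\Lambda=\{(k,i):1\le k\le m,\ i>r_k\}$ the kernel
\begin{equation}\label{c.bessel}
B(k,i;l,j)=\bra i\,U_k^{-1}\big(P-\one_{k<l}\big)U_l\,\ket j.
\end{equation}

\begin{proposition}\label{series}
One has
\begin{equation}\label{c.series}
D(\cC)=\sum_{n\ge0}\frac{(-1)^n}{n!}\sum_{z_1,\dots,z_n\in\Lambda}
\det\big(B(z_\mu;z_\nu)\big)_{1\le\mu,\nu\le n}.
\end{equation}
\end{proposition}
{\it Proof}: For $n\le0$ and $(k,i),(l,j)\in\Lambda$ we set
\begin{gather*}
V(n;l,j)=\bra nU_l\ket j\,2^{-lj},\qquad
W(k,i;n)=2^{ki}\,\bra iU_k^{-1}\ket n,\\
T(k,i;l,j)=\one_{k<l}\,2^{ki}\,\bra iU_k^{-1}U_l\ket j\,2^{-lj}.
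\end{gather*}
For any real $a,b$, the entry $\bra ie^{aS^{-1}-bS}\ket j$ is the coefficient of
$z^{i-j}$ in $e^{a/z-bz}$, so it decays faster than any exponential in $|i-j|$.
Since $2^{ki-lj}=2^{k(i-j)}2^{-(l-k)j}$, and since $i,j$ are bounded below and
$n$ above, all three matrices have absolutely summable entries. They define
trace class operators $V:\ell^2(\Lambda)\to\cH$, $W:\cH\to\ell^2(\Lambda)$, and
$T$ on $\ell^2(\Lambda)$. As $T$ is strictly block triangular, $T^m=0$, and
$\det(1+T)=1$ by (D3).

Insert $Q_k=1-\sum_{i>r_k}U_k\ket i\bra iU_k^{-1}$ into $PQ_1\cdots Q_mP$. The
terms in which $q\ge1$ of the factors contribute their sum add up to
$(-1)^qVT^{q-1}W$, where the powers of $2$ cancel. Hence the product equals
$1-V(1+T)^{-1}W$ on $\cH$, and by (D2)
\[
D(\cC)=\det\big(1-(1+T)^{-1}WV\big)=\det(1+T-WV).
\]
The entries of $WV-T$ are $2^{ki}B(k,i;l,j)2^{-lj}$. We expand by (D3), and the
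powers of $2$ drop out of every minor. $\Box$

\section{Edge scaling and proof of Theorem \ref{main}}\label{sec.d}

Fix $y_1<\dots<y_m$ and $s_1,\dots,s_m$, and choose $\delta>0$ with
$3\delta\le y_{k+1}-y_k$ for all $k<m$. Put $\eps=t^{-1/3}$ and, for large $t$,
\begin{equation}\label{d.stair}
a_k=t+y_kt^{2/3},\qquad b_k=t-y_kt^{2/3},\qquad
r_k=\big\lfloor 2t+t^{1/3}(s_k-y_k^2)\big\rfloor.
\end{equation}
This is a staircase. By (\ref{a.lpp}), Theorem \ref{product}, and Proposition
\ref{series}, the probability that $h_t(y_k)+y_k^2\le s_k$ for all $k$ equals
the series (\ref{c.series}). It remains to show that this series converges to
(\ref{a.airy}). The estimate is of a standard type, cf.~\cite{Joh}, and a single
contour suffices.

For $y\in\IR$ let $\varphi_y(n)$ be the coefficient of $z^n$ in
$\exp\big(t(z-z^{-1})+yt^{2/3}(z+z^{-1})\big)$. Then
\begin{equation}\label{d.entries}
\bra iU_k^{-1}\ket n=\varphi_{-y_k}(i-n),\qquad
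\bra nU_l\ket j=\varphi_{y_l}(j-n).
\end{equation}
We write Cauchy's formula for $\varphi_y(n)$ on the circle $z=e^\zeta$, where
$\zeta=\eps(w-y)$, $w=\delta+\ii\theta$, $|\theta|\le\pi/\eps$. With
$u=\eps(n-2t)+y^2$ we have $n\zeta=2t\zeta+(u-y^2)(w-y)$, and thus
\begin{equation}\label{d.phi}
\varphi_y(n)=\eps\,\gamma_y(u)\,\Ai_{t,y}(u),\qquad
\gamma_y(u)=\exp\big(2yt^{2/3}+uy-\tfrac13y^3\big).
\end{equation}
Here, for any $u\in\IR$,
\begin{gather*}
\Ai_{t,y}(u)=\frac1{2\pi}\int_{-\pi/\eps}^{\pi/\eps}d\theta\,e^{g_t(w)-uw},\\
g_t(w)=2t(\sinh\zeta-\zeta)+2yt^{2/3}(\cosh\zeta-1)+y^2w-\tfrac23y^3.
\end{gather*}
This is to be compared with the classical representation
$\Ai(u)=\frac1{2\pi}\int_\IR d\theta\,e^{w^3/3-uw}$ on the same line
$w=\delta+\ii\theta$.

\begin{lemma}\label{airylemma}
The function $e^{\delta u}\Ai(u)$ is bounded on $\IR$, and for each $y$
\[
\lim_{t\to\infty}\ \sup_{u\in\IR}\ e^{\delta u}\,\big|\Ai_{t,y}(u)-\Ai(u)\big|=0.
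\]
\end{lemma}
{\it Proof}: Since $|e^{-uw}|=e^{-\delta u}$, it suffices to show that
$e^{g_t(w)}\one_{|\theta|\le\pi/\eps}$ converges to $e^{w^3/3}$ in
$L^1(d\theta)$. By Taylor's formula, for fixed $w$,
\[
g_t(w)\to\tfrac13(w-y)^3+y(w-y)^2+y^2w-\tfrac23y^3=\tfrac13w^3.
\]
Moreover, with $c=\delta-y$,
\[
\mathrm{Re}\,g_t(\delta+\ii\theta)
=g_t(\delta)-2\kappa_t\,\frac{1-\cos\eps\theta}{\eps^2},\qquad
\kappa_t=\frac{\sinh\eps c}{\eps}+y\cosh\eps c\ \to\ \delta.
\]
Using $1-\cos\phi\ge2\phi^2/\pi^2$ for $|\phi|\le\pi$, we get
$|e^{g_t(w)}|\le Ce^{-2\delta\theta^2/\pi^2}$ for $|\theta|\le\pi/\eps$ and
large $t$. Dominated convergence applies. $\Box$\medskip

\noindent{\it Proof of Theorem \ref{main}}: We label the site $(k,i)$ by
$u=\eps(i-2t)+y_k^2$ and the site $(l,j)$ by $v=\eps(j-2t)+y_l^2$. The condition
$i>r_k$ becomes $u>s_k$. Insert
$P-\one_{k<l}=\sum_n\sigma_{kl}(-\eps n)\ket n\bra n$ into (\ref{c.bessel}), put
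$\lambda=-\eps n$, and use (\ref{d.entries}) and (\ref{d.phi}). Since
$\gamma_{-y}=1/\gamma_y$ and $\gamma_y(u+\lambda)=e^{\lambda y}\gamma_y(u)$, the
result is
\begin{gather}
B(k,i;l,j)=\eps\,\frac{\gamma_{y_l}(v)}{\gamma_{y_k}(u)}\,K_t(k,u;l,v),
\nonumber\\
K_t(k,u;l,v)=\eps\sum_{\lambda\in\eps\IZ}\sigma_{kl}(\lambda)\,
e^{\lambda(y_l-y_k)}\,\Ai_{t,-y_k}(u+\lambda)\,\Ai_{t,y_l}(v+\lambda).
\label{d.kt}
\end{gather}
The factors $\gamma$ cancel in every minor. Thus (\ref{c.series}) is the series
(\ref{a.airy}) with $K$ replaced by $K_t$ and with the integrals replaced by
Riemann sums of mesh $\eps$.

By Lemma \ref{airylemma}, for large $t$ the summand in (\ref{d.kt}) is bounded
in absolute value by
\[
C\,e^{-\delta(u+v)}\,|\sigma_{kl}(\lambda)|\,e^{\lambda(y_l-y_k-2\delta)}
\le C\,e^{-\delta(u+v)}\,e^{-\delta|\lambda|}.
\]
To see the inequality, note that for $k\ge l$ only $\lambda\ge0$ occurs and
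$y_l-y_k\le0$, while for $k<l$ only $\lambda<0$ occurs and $y_l-y_k\ge3\delta$.
The same bound holds for the integrand in (\ref{a.kernel}). By Lemma
\ref{airylemma} and dominated convergence, $K_t\to K$ locally uniformly in
$(u,v)$, and both $|K_t|$ and $|K|$ are at most $C_1e^{-\delta(u+v)}$. By
Hadamard's inequality their $n\times n$ minors are bounded by
\[
C_1^n\,n^{n/2}\,e^{-2\delta(u_1+\dots+u_n)}.
\]
Hence the $n$-th term of (\ref{c.series}) converges to the $n$-th term of
(\ref{a.airy}). Both terms are bounded by $C_2^n\,n^{n/2}/n!$, with $C_2$
independent of $n$ and $t$. This bound is summable, so (\ref{a.airy}) converges
absolutely and we may take the limit term by term. $\Box$

\section{Conclusions}\label{sec.e}

The exact solvability of the droplet enters the proof only through the
identities (\ref{b.der})--(\ref{b.one}). They say that moving a bound changes its
projection at a rate of rank one, that a redundant bound is absorbed, and that
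the bound created by a Poisson point changes the product by rank one. The
initial condition is immediate, and uniqueness is Gronwall's argument. The
product form also spares us the inversion of a semi-infinite Toeplitz matrix
required in \cite{PS,Joh}, since $U(a,b)$ is inverted on all of $\ell^2(\IZ)$ by
changing a sign.

The argument sees only the height $h$ itself. The further results of \cite{PS}
on the lower layers of the multi-layer model, and on the sample paths and
correlations of $A(y)$, are not needed for Theorem \ref{main} and are not
reproved here.

\section*{Appendix: Fredholm determinants}

Let $X$ and $Y$ be trace class operators on a separable Hilbert space. The facts
(D1)--(D3) are standard, see \cite[Chapters 3 and 5]{Sim}.

\begin{itemize}
\item[(D1)] The map $X\mapsto\det(1+X)$ is continuously Fr\'echet differentiable
in trace norm. It vanishes exactly when $1+X$ is not invertible.

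\item[(D2)] $\det\big((1+X)(1+Y)\big)=\det(1+X)\det(1+Y)$. If $V$ and $W$ are
trace class operators going back and forth between two Hilbert spaces, then
$\det(1+VW)=\det(1+WV)$.

\item[(D3)] In terms of the matrix of $X$ in any orthonormal basis,
\[
\det(1-X)=\sum_{n\ge0}\frac{(-1)^n}{n!}\sum_{z_1,\dots,z_n}
\det\big(X(z_\mu,z_\nu)\big)_{1\le\mu,\nu\le n},
\]
and the series converges absolutely. Any matrix with absolutely summable entries
defines a trace class operator.

\item[(D4)] If $R$ has rank at most one, then $\det(1+X+R)-\det(1+X)$ equals the
derivative of $\det$ at $1+X$ in the direction $R$.
\end{itemize}

To obtain (D4), choose an orthonormal basis in which $R$ has at most one nonzero
row. Then every principal minor of $X+sR$ is affine in $s$, and by (D3) so is
$\det(1+X+sR)$. No invertibility of $1+X$ is required, as also noted in
\cite{MQR}.

\end{document}
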